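\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}

\newcommand{\nats}{{\mathbb N}}
\newcommand{\ints}{{\mathbb Z}}
\newcommand{\abp}{\rho^{\mathrm{ab}}}
\newcommand{\Card}{\mathrm{Card}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Abelian Powers from the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
An abelian $k$-power is a concatenation of $k$ non-empty words with a common Parikh vector. G.~Richomme, K.~Saari and L.Q.~Zamboni deduced from van der Waerden's theorem that abelian powers of all orders occur in every infinite word of bounded abelian complexity. We give a short direct proof, which takes place inside the given word and uses only the addition of Parikh vectors and the pigeonhole principle. Van der Waerden's theorem comes out as a corollary. We also give a short elementary proof of their answer to a question of G.~Rauzy.
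\end{abstract}

\section{Introduction}

The general study of abelian complexity goes back to G.~Richomme, K.~Saari and L.Q.~Zamboni~\cite{RSZ09}. The main general result of their paper, Theorem~8.1, says that a word of bounded abelian complexity cannot avoid abelian powers of any order. The proofs we know of~\cite{RSZ11,ABJS,KSZ} all translate the problem into one about arithmetic progressions, and then quote the theorem of van der Waerden or that of Szemer\'edi. Our purpose is to prove the result from the definitions, with nothing quoted.

Section~2 fixes the notation and introduces our one device, which is to locate an occurrence by a Parikh vector instead of an integer. Section~3 extracts from the hypothesis the finite set to which the pigeonhole principle will be applied. The theorem is proved in Section~4, where we also compare the argument with earlier ones. In Section~5 we derive van der Waerden's theorem from it, which shows that the quoted result is where the difficulty of the earlier proofs lies. Section~6 is independent of Sections~3--5. There we simplify the proof of another principal result of~\cite{RSZ09}, that aperiodic balanced ternary words have abelian complexity~$3$.

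\section{Definition of abelian cadences}

Let $A$ be a finite alphabet. For a finite word $u$ we write $|u|$ for its length, $|u|_a$ for the number of times the letter $a$ appears in it, and $\Psi(u)=(|u|_a)_{a\in A}$ for its \emph{Parikh vector}. The \emph{abelian complexity} $\abp_\omega(n)$ of an infinite word $\omega=\omega_0\omega_1\cdots$ is the number of different Parikh vectors among its factors of length~$n$. An \emph{abelian $k$-power} is a non-empty word $u_1\cdots u_k$ with $\Psi(u_1)=\cdots=\Psi(u_k)$.

We say that $u$ \emph{occurs in $w$ at the vector $p$} if $w=yuz$ with $\Psi(y)=p$. The usual position of this occurrence is the sum of the coordinates of $p$, which we denote by $\sigma(p)$. Clearly,
\begin{equation}\label{add}
\text{if $u$ occurs in $v$ at $p$, and $v$ in $w$ at $p'$, then $u$ occurs in $w$ at $p+p'$.}
\end{equation}

\begin{definition}
Let $k\geq 2$. An (abelian) \emph{$k$-cadence} of $u$ in $w$ consists of $k$ occurrences of $u$ in $w$, possibly overlapping, at vectors
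\[q+p,\quad q+2p,\quad \ldots,\quad q+kp,\]
where $p,q\in\ints^A$ and $\sigma(p)>0$. We call $p$ its \emph{step}.
\end{definition}

The name is borrowed from the cadences of \cite[Chapter~3]{Lothaire}. The factor between the starting points of two consecutive occurrences has Parikh vector $p$. So a word containing a $(k+1)$-cadence contains an abelian $k$-power.

\section{Links with balance}

Given an infinite word $\omega$, put
\[D_\omega=\{\Psi(y)-\Psi(z)\mid y \text{ and } z \text{ are factors of $\omega$ with } |y|=|z|\}.\]
The following observation is one half of \cite[Lemma~4.1]{RSZ09}. We include the usual proof.

\begin{lemma}\label{finite}
If $\abp_\omega$ is bounded, then $D_\omega$ is finite.
\end{lemma}

\begin{proof}
Suppose $\abp_\omega\leq M$. When a window of length $n$ moves one place along $\omega$, the number of occurrences of a given letter in it changes by at most $1$. This number takes at most $M$ values, so any two of them differ by less than $M$.
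\end{proof}

\section{A direct route to abelian powers}

\begin{theorem}[G.~Richomme, K.~Saari, L.Q.~Zamboni, {\cite[Theorem~8.1]{RSZ09}}]\label{main}
If the abelian complexity of $\omega\in A^\nats$ is bounded, then for each $k\geq1$ some factor of $\omega$ is an abelian $k$-power.
\end{theorem}

The idea is to nest $k$-cadences inside one another. By \eqref{add}, their vectors $p$ add up, and so do their vectors $q$. We arrange that the sums of the $q$'s stay in $D_\omega$. Then some run of consecutive $q$'s has sum zero, and a cadence at $p,2p,\ldots,kp$ can be extended by an occurrence at $0$.

\begin{proof}
We prove the following by induction on $k\geq 2$:
\begin{quote}
\emph{For each $L\geq1$, every long enough factor of $\omega$ contains a $k$-cadence of some word of length $L$.}
\end{quote}
For $k=2$ this only says that some word of length $L$ occurs twice, which is clear. Assume it for $k$, fix $L$, and let $m=\Card(A^L\times D_\omega)$. This is finite by Lemma~\ref{finite}.

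\smallskip\noindent\emph{Nesting.}
Let $x_m$ be any long enough factor. Applying the induction hypothesis $m$ times, we obtain factors $x_{m-1},\ldots,x_0$ such that $|x_0|=L$ and the right half of $x_i$ contains a $k$-cadence of $x_{i-1}$, say of step $p_i$. (If length $N(\ell)$ guarantees a $k$-cadence of a word of length $\ell$, then the lengths $|x_i|=2N(|x_{i-1}|)$ will do.)

Put $w_0=x_0$. For $i=1,\ldots,m$ in turn, the suffix $w_{i-1}$ of $x_{i-1}$ also has a $k$-cadence of step $p_i$ in the right half of $x_i$. Let $w_i$ be the suffix of $x_i$ which starts $\sigma(p_i)$ letters before this cadence; there is room because $\sigma(p_i)\leq|x_i|/2$. Then $w_{i-1}$ occurs in $w_i$ at $q_i+tp_i$ for $1\leq t\leq k$, where $\sigma(q_i)=0$. Write $P_j=p_1+\cdots+p_j$ and $Q_j=q_1+\cdots+q_j$, with $P_0=Q_0=0$. By \eqref{add}, whenever $0\leq i<j\leq m$,
\begin{equation}\label{nest}
\text{$w_i$ occurs in $w_j$ at $(Q_j-Q_i)+t(P_j-P_i)$ for $1\leq t\leq k$.}
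\end{equation}

\smallskip\noindent\emph{Pigeonhole.}
For $j\geq1$, the cases $i=0$, $t=1,2$ of \eqref{nest} show that $w_j$ has a prefix $yz$ with $\Psi(y)=Q_j+P_j$ and $\Psi(z)=P_j$. Since $\sigma(Q_j)=0$, we have $|y|=|z|$ and hence $Q_j\in D_\omega$. Also $Q_0\in D_\omega$. So the $m+1$ pairs
\[(\text{prefix of $w_j$ of length $L$},\ Q_j),\qquad 0\leq j\leq m,\]
lie in $A^L\times D_\omega$, and two of them coincide. That is, for some $i<j$ we have $Q_i=Q_j$, and $w_i$ and $w_j$ share a prefix $u$ of length $L$. As a prefix of $w_i$, the word $u$ occurs in $w_j$ at $t(P_j-P_i)$ for $1\leq t\leq k$, by \eqref{nest}. As a prefix of $w_j$, it does so for $t=0$ too. This is a $(k+1)$-cadence of $u$ in $w_j$, and hence in $x_m$.
\end{proof}

\begin{remark}
The shortest earlier proof known to us is that of H.~Ardal, T.~Brown, V.~Jungi\'c and J.~Sahasrabudhe~\cite{ABJS}, which streamlines the one in~\cite{RSZ11}. After Lemma~\ref{finite}, one colours each prefix by its Parikh vector modulo a large integer, applies van der Waerden's theorem, and turns the resulting congruences into equalities. This deduction is brief, but a complete proof along these lines must add to it a proof of van der Waerden's theorem.

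Nesting progressions and comparing two levels of the nest is an idea we take from those proofs. It originates with B.L.~van der Waerden~\cite{vdW}, and the versions closest to ours are the following. R.L.~Graham and B.L.~Rothschild~\cite{GR} run a double induction on a multidimensional statement about all finite colourings, recolouring the integers by blocks as they go. A.~B{\l}aszczyk, S.~Plewik and S.~Turek~\cite{BPT}, following H.~Furstenberg and B.~Weiss~\cite{FW}, first pass to a minimal dynamical system. M.~Di~Nasso~\cite{DN} uses iterated sums and tensor products of ultrafilters.

What we add is the observation that the offsets $q_i$ are additive, and that bounded abelian complexity is just what confines their sums to a finite set. The whole reduction to a colouring problem is thereby replaced by the second coordinate of the pigeonhole argument. No colouring, congruence or compactness argument remains, and neither the word nor its alphabet changes during the induction.
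\end{remark}

\section{Links with van der Waerden's theorem}

The usual implication can be reversed, using only the statement of Theorem~\ref{main}. Thus any proof of that theorem from first principles also proves the following one.

\begin{corollary}[B.L.~van der Waerden, \cite{vdW}]
Every sequence $(c_n)_{n\geq0}$ with values in a finite set $B$ is constant on arbitrarily long arithmetic progressions.
\end{corollary}

\begin{proof}
Regard $B$ as an alphabet of $r$ letters, and let $\mathbf 1=(1,\ldots,1)\in\ints^B$. Choose a word $y_n$ with Parikh vector $\mathbf 1+\Psi(c_{n+1})-\Psi(c_n)$. It has length $r$, and
\begin{equation}\label{tele}
\Psi(y_0\cdots y_{n-1})=n\mathbf 1+\Psi(c_n)-\Psi(c_0).
\end{equation}
Let $y'_n$ be the copy of $y_n$ over a disjoint alphabet $B'$, and put $\omega=y_0y'_0y_1y'_1\cdots$. By \eqref{tele}, each letter occurs $\ell/(2r)+O(1)$ times in each factor of length $\ell$, so $\abp_\omega$ is bounded.

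Let $k\geq2$. Theorem~\ref{main} gives an abelian $2rk$-power in $\omega$. Say that its blocks have length $d$ and that it starts at position $2rn+s$, with $0\leq s<2r$. The Parikh vectors of the prefixes of $\omega$ of lengths $2r(n+td)+s$, for $0\leq t\leq k$, are then in arithmetic progression. If $s<r$, we count the letters of $B'$ and find from \eqref{tele} that the vectors $\Psi(c_{n+td})$ are in arithmetic progression. If $s\geq r$, we count the letters of $B$ and find the same for $\Psi(c_{n+1+td})$. An arithmetic progression of three or more vectors with entries in $\{0,1\}$ is constant.
\end{proof}

\section{A short answer to the question of G. Rauzy}

A word is \emph{balanced} if $\bigl||y|_a-|z|_a\bigr|\leq1$ for every letter $a$ and all factors $y,z$ with $|y|=|z|$, and \emph{aperiodic} if it is not ultimately periodic. G.~Rauzy~\cite{Rauzy} raised the question of words with constant abelian complexity $3$. M.~Andrieu and L.~Vivion~\cite{AV} have recently shown that their letter frequencies must be rationally dependent. The next theorem supplies a class of examples.

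\begin{theorem}[G.~Richomme, K.~Saari, L.Q.~Zamboni, {\cite[Theorem~5.1]{RSZ09}}]\label{rauzy}
If $\omega$ is balanced and aperiodic, and the letters occurring in it are $0$, $1$ and $2$, then $\abp_\omega(n)=3$ for every $n\geq1$.
\end{theorem}

The published proof \cite[Theorem~4.2]{RSZ11} assumes in addition that $\omega$ is uniformly recurrent. Its lower bound rests on P.~Hubert's classification of balanced words and his formula for their subword complexity~\cite{Hubert}, followed by a case analysis of right special factors. We replace these by two applications of the definition of balance. The easy upper bound is essentially as in~\cite{RSZ11}.

\begin{proof}
By balance, the Parikh vectors of the factors of length $n$ form a translate of a set of vectors in $\{0,1\}^3$ with a common coordinate sum. Such a set has at most three elements, and any two of them agree in some coordinate.

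Suppose that $\abp_\omega(n)\leq2$. Then some letter, say $2$, occurs equally often in all factors of length $n$, so that $\omega_i=2$ if and only if $\omega_{i+n}=2$. After deleting a prefix we may assume $\omega_0=2$. To contradict aperiodicity, it suffices to show that the set of positions of $0$ is ultimately periodic.

This is clear if the set is finite. Otherwise two of its elements are congruent modulo $n$, which gives a factor $0u0$ of length $N+1$, where $n$ divides $N$. Write
\[\omega=2v_0\,2v_1\,2v_2\cdots\qquad\text{with } |v_j|=|u|=N-1,\]
and put $h=|u|_0+1$. Comparing $2v_j2$ with $0u0$ gives $|v_j|_0\geq h$, and comparing $v_j$ with $u$ gives $|v_j|_0\leq h$. Hence the integer sequence
\[g(i)=N\,|\omega_0\cdots\omega_{i-1}|_0-hi\]
vanishes at the multiples of $N$, and so is bounded. By balance, the factors of length $N$ either all have at least $h$ zeros or all have at most $h$ zeros. Therefore $g$ is monotone on each residue class modulo $N$, and so eventually constant on each. It follows that $g(i+1)-g(i)$ is ultimately periodic. This difference is $N-h$ when $\omega_i=0$ and $-h$ otherwise, which completes the proof.
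\end{proof}

We close by recalling from~\cite{Hubert} why such words exist. In an aperiodic balanced binary word, replace the occurrences of one letter alternately by $0$ and $1$, and those of the other by $2$. The result is aperiodic. If the factors of a given length contained $c$ or $c+1$ copies of the first letter, they now contain $\lfloor c/2\rfloor$ or $\lfloor c/2\rfloor+1$ copies of each of $0$ and $1$, so the result is also balanced.

\begin{thebibliography}{99}

\bibitem{AV}
M.~Andrieu and L.~Vivion.
A proof of Rauzy's conjecture on abelian complexity.
arXiv:2605.01577, 2026.

\bibitem{ABJS}
H.~Ardal, T.~Brown, V.~Jungi\'c, and J.~Sahasrabudhe.
On abelian and additive complexity in infinite words.
\emph{Integers}, 12:\#A21, 2012.

\bibitem{BPT}
A.~B{\l}aszczyk, S.~Plewik, and S.~Turek.
Topological multidimensional van der Waerden theorem.
\emph{Comment. Math. Univ. Carolin.}, 30:783--787, 1989.

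\bibitem{DN}
M.~Di~Nasso.
A new ultrafilter proof of Van der Waerden's theorem.
arXiv:2603.04043, 2026.

\bibitem{FW}
H.~Furstenberg and B.~Weiss.
Topological dynamics and combinatorial number theory.
\emph{J. Analyse Math.}, 34:61--85, 1978.

\bibitem{GR}
R.L.~Graham and B.L.~Rothschild.
A short proof of van der Waerden's theorem on arithmetic progressions.
\emph{Proc. Amer. Math. Soc.}, 42:385--386, 1974.

\bibitem{Hubert}
P.~Hubert.
Suites \'equilibr\'ees.
\emph{Theoret. Comput. Sci.}, 242:91--108, 2000.

\bibitem{KSZ}
J.~Karhum\"aki, A.~Saarela, and L.Q.~Zamboni.
On a generalization of Abelian equivalence and complexity of infinite words.
arXiv:1301.5104, 2013.

\bibitem{Lothaire}
M.~Lothaire.
\emph{Combinatorics on Words}.
Addison-Wesley, 1983.

\bibitem{Rauzy}
G.~Rauzy.
Suites \`a termes dans un alphabet fini.
\emph{S\'eminaire de Th\'eorie des Nombres de Bordeaux}, expos\'e 25, 1982--1983.

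\bibitem{RSZ09}
G.~Richomme, K.~Saari, and L.Q.~Zamboni.
Abelian properties of words (extended abstract).
arXiv:0904.2925, 2009.

\bibitem{RSZ11}
G.~Richomme, K.~Saari, and L.Q.~Zamboni.
Abelian complexity of minimal subshifts.
\emph{J. London Math. Soc. (2)}, 83:79--95, 2011. arXiv:0911.2914.

\bibitem{vdW}
B.L.~van der Waerden.
Beweis einer Baudetschen Vermutung.
\emph{Nieuw Arch. Wisk.}, 15:212--216, 1927.

\end{thebibliography}

\end{document}
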